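\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{C_{\mathrm H}}

\title{A short proof of the endpoint Strichartz estimates\\
for the critical inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mizutani's endpoint Strichartz estimates for the
operator $-\Delta-\frac{(n-2)^2}{4}|x|^{-2}$ on $\R^n$, $n\ge3$. We show that
(i) the radial part of a solution is $|x|^{-(n-2)/2}$ times a Poisson integral
in time, up to an error controlled by the one-dimensional Sobolev inequality,
which gives both the weak-type estimate and its sharpness; (ii) the homogeneous
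and double endpoint estimates for the non-radial part follow from the bound
$|J_\nu(z)|\le z$, one splitting of a time integral, and Duhamel's formula.
The proof uses no resolvent estimate, no smooth perturbation theory and no
previously known Strichartz estimate.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and consider the Schr\"odinger operator
\[
H=-\Delta-\CH|x|^{-2}\quad\text{on }\R^n,\qquad \CH=\frac{(n-2)^2}{4}.
\]
Hardy's inequality
\begin{equation}\label{Hardy}
\CH\int|x|^{-2}|u|^2dx\le\int|\nabla u|^2dx
\end{equation}
says that $H$ is non-negative, and no larger coupling constant has this
property. Our subject is the endpoint Strichartz estimate for $e^{-itH}$.

For the free equation, the endpoint estimates state that the solution lies in
$L^2_tL^{2^*,2}_x$ when the initial datum is in $L^2$ and the source term is in
$L^2_tL^{2_*,2}_x$. Here
\[
2^*=\frac{2n}{n-2},\qquad 2_*=\frac{2n}{n+2}.
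\]
Keel and Tao \cite{KeTa} deduced this from the dispersive bound
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^\infty}\le(4\pi|t|)^{-n/2}\|f\|_{L^1},
\end{equation}
and Hadama \cite{Had} has recently given another proof. In two dimensions the
corresponding $L^2_tL^\infty_x$ estimate is false, but its homogeneous version
holds for radial data, by a theorem of Tao \cite{Tao} and Stefanov \cite{Stef}.

The endpoint estimates persist for $-\Delta-\sigma|x|^{-2}$ with $\sigma<\CH$
(see \cite{BPST1,BPST2,BoMi}). As in \cite{RoSc}, one treats the potential as a
source term and controls it by space-time $L^2$ estimates with the weight
$|x|^{-1}$. The homogeneous weighted estimate can be computed with the Hankel
transform \cite{BPST1}. The retarded one, which is needed for the double
endpoint, has been obtained from uniform resolvent bounds \cite{BPST2,BoMi}
through Kato's smooth perturbation theory \cite{Kat}.

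For $H$ itself, Suzuki \cite{Suz} proved the non-endpoint estimates. Miao, Su
and Zheng \cite{MSZ} showed that the stationary wave operators are bounded on
$L^p$ for $2_*<p<2^*$, a range which stops short of the endpoint. The endpoint
was settled by Mizutani \cite{Miz}: the non-radial part behaves as in the free
case, while the radial part satisfies only a weak-type estimate. His proof has
four substantial inputs. They are the two-dimensional radial endpoint theorem,
the Keel--Tao theorem, Kato's theory, and a uniform resolvent bound obtained by
combining five multiplier identities.

We prove Mizutani's theorem in full without assuming any of these. The proof
rests on two observations.
\begin{itemize}
\item The radial estimate is softer than the two-dimensional theorem. After a
Poisson integral is subtracted, it requires an $L^{2^*}$ bound in the variable
$\log|x|$ instead of an $L^\infty$ bound. This costs $1/n<1/2$ derivatives,
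and Plancherel's theorem supplies them.
\item Between balls centred at the origin, the non-radial propagator decays
like $t^{-2}$, as one reads off from its kernel. A single elementary argument
turns this decay into the retarded weighted estimate, and turns \eqref{disp}
into the free endpoint estimate.
\end{itemize}

\section{Main results}

We take $H$ to be the self-adjoint operator associated with the closure of the
non-negative form
\[
Q(u)=\int\big(|\nabla u|^2-\CH|x|^{-2}|u|^2\big)dx,\qquad u\in C_0^\infty(\R^n).
\]
Let $Pf$ be the average of $f$ over all rotations, so that $P$ is the
orthogonal projection onto radial functions, and let $P^\perp=\mathrm{Id}-P$.
The following is \cite[Theorem 2.1]{Miz}.

\begin{theorem}\label{main}
Let $n\ge3$. For $\psi\in L^2(\R^n)$ and $F\in L^2_tL^{2_*,2}_x$,
\begin{align}
\|e^{-itH}P\psi\|_{L^2_tL^{2^*,\infty}_x}&\le C\|\psi\|_{L^2},\label{m1}\\
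\|e^{-itH}P^\perp\psi\|_{L^2_tL^{2^*,2}_x}&\le C\|\psi\|_{L^2},\label{m2}\\
\Big\|\int_0^te^{-i(t-s)H}P^\perp F(s)\,ds\Big\|_{L^2_tL^{2^*,2}_x}
&\le C\|F\|_{L^2_tL^{2_*,2}_x},\label{m3}
\end{align}
where $C$ depends only on $n$. Consequently
$\|e^{-itH}\psi\|_{L^2_tL^{2^*,\infty}_x}\le C\|\psi\|_{L^2}$.
\end{theorem}

The integral in \eqref{m3} has its usual meaning when $F$ also lies in
$L^1_{\rm loc}(\R;L^2)$, and is defined by continuous extension otherwise.

\begin{remark}
Several of the devices used below are borrowed. Subtracting a Gaussian from a
Bessel multiplier and taking a Mellin transform is a method from the theory of
maximal functions \cite{CoMa}. Tao \cite{Tao} also uses the maximal function
and a Sobolev inequality in $\log r$ for parts of the Bessel function. He
treats its oscillating tail by dyadic decomposition and van der Corput's lemma,
a step which we do not need. Vilela \cite{Vil} derived the free radial endpoint
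estimate for $n\ge3$ from weighted $L^2$ estimates.

For the non-radial part, weighted decay estimates were read off from the Bessel
kernel by Kova\v r\'\i k and Truc \cite{KoTr}. The proof of Proposition
\ref{key} combines the atomic decomposition of \cite{KeTa} with the near--far
splitting of Hadama and Toyoshima \cite{HaTo,Had}. Our version replaces the
absorption step of \cite{Had} by a $TT^*$ bound at a single scale, and it
applies to balls as well as to sets of given measure. The final use of
Duhamel's formula follows \cite{RoSc,BPST2,BoMi,Miz}.
\end{remark}

\begin{remark}
Our proof uses the exact form of the potential. It does not give the extensions
to other radial potentials in \cite[Proposition 3.3 and Section 5]{Miz}.
\end{remark}

The radial argument also yields the negative result \cite[Theorem 2.7]{Miz},
and shows that every non-zero radial datum is a counterexample.

\begin{theorem}\label{sharp}
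If $\psi\in L^2(\R^n)$ is radial and non-zero, then
$e^{-itH}\psi\notin L^2_tL^{2^*,q}_x$ for all $1\le q<\infty$. Moreover, the map
$F\mapsto\int_0^te^{-i(t-s)H}F(s)\,ds$ is unbounded from $L^2_tL^{2_*,1}_x$ to
$L^2_tL^{2^*,\infty}_x$, even on radial functions.
\end{theorem}

\noindent{\it Notation.}
We write $r=|x|$, $\omega_n=|\mathbb S^{n-1}|$ and $L^2_tX=L^2(\R;X)$. The inner
product and norm of $L^2(\R^n)$ are $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$. Those of $L^2(\R^{1+n})$ are $(\cdot,\cdot)$ and
$\|\cdot\|_{L^2_{t,x}}$. The $L^2$-Sobolev spaces are denoted by $\mathcal H^s$.
The Lorentz space $L^{p,q}$, $1<p<\infty$, carries a rearrangement invariant norm
equivalent to $\|s^{1/p}f^*(s)\|_{L^q(\R_+,ds/s)}$, where $f^*$ is the
decreasing rearrangement of $|f|$. We use H\"older's inequality and duality in
these spaces (see \cite[Section 1.4]{Gra}). A \emph{test function} is a finite
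sum of terms $\mathbf 1_I(t)f(x)$, with $I$ a bounded interval and
$f\in C_0^\infty(\R^n)$. Test functions are dense in $L^2_tL^{2_*,2}_x$, whose
dual is $L^2_tL^{2^*,2}_x$.

\medskip
Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s3} and
\ref{s4}, respectively.

\section{Proof of Theorem \ref{main}}\label{s3}

We start with the usual separation of variables. Let $Y$ run through an
orthonormal basis of $L^2(\mathbb S^{n-1})$ made of spherical harmonics. If $Y$
has degree $\ell$ and $u=r^{-(n-2)/2}f(r)Y(x/r)$ with $f\in C_0^\infty(\R_+)$,
then
\begin{equation}\label{form}
\|u\|^2=\int_0^\infty|f|^2r\,dr,\qquad
Q(u)=\int_0^\infty\Big(|f'|^2+\frac{\nu^2}{r^2}|f|^2\Big)r\,dr,
\end{equation}
where $\nu=\sqrt{\ell(\ell+n-2)}$. Finite sums of such functions are dense in
$\mathcal H^1(\R^n)$, so they form a core for $Q$. Hence $H$ is the orthogonal
sum over $Y$ of the Friedrichs extensions $A_\nu$ of
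$-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ in $L^2(\R_+,r\,dr)$. We have
$\nu=0$ on the range of $P$, and $\nu\ge1$ on the range of $P^\perp$.

We need three classical facts, valid for $\nu\ge0$. For the first two see
\cite[Section 5]{BDG} and \cite[Section 3.2]{KoTr}, where they are written for
$r^{1/2}f$. For the third see \cite[9.1.27, 9.1.60, 9.2.1]{AbSt}.
\begin{itemize}
\item[(B1)] (Hankel transform.) The map
$g\mapsto\int_0^\infty J_\nu(r\sqrt\lambda)g(\lambda)\,d\lambda$ extends to
$\sqrt2$ times a unitary operator from $L^2(\R_+,d\lambda)$ onto
$L^2(\R_+,r\,dr)$. It carries multiplication by $\lambda$ to $A_\nu$.
\item[(B2)] (Weber's formula.) If $t>0$ and $f\in L^2(\R_+,r\,dr)$ has bounded
support, then
\[
e^{-itA_\nu}f(r)=\frac{e^{-i\pi\nu/2}}{2it}\int_0^\infty
e^{i(r^2+\rho^2)/(4t)}J_\nu\Big(\frac{r\rho}{2t}\Big)f(\rho)\,\rho\,d\rho.
\]
\item[(B3)] For $z>0$ one has $|J_\nu(z)|\le1$ and
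$2\nu J_\nu(z)=z(J_{\nu-1}(z)+J_{\nu+1}(z))$. In particular
$|J_\nu(z)|\le z$ if $\nu\ge1$. The function $J_0$ is smooth, $J_0(0)=1$, and
$J_0(z),J_0'(z)=O(z^{-1/2})$ as $z\to\infty$.
\end{itemize}

\subsection{The radial part}

By (B1), each radial $\psi\in L^2(\R^n)$ corresponds to some $g\in L^2(\R_+)$
with
\begin{equation}\label{rep}
e^{-itH}\psi=r^{-\frac{n-2}2}\int_0^\infty e^{-it\lambda}
J_0(r\sqrt\lambda)g(\lambda)\,d\lambda,\qquad
\|\psi\|^2=2\omega_n\|g\|_{L^2}^2.
\end{equation}
Replacing $J_0(z)$ by $e^{-z^2}$ in the integral, we get
\[
\Phi(t,r)=\int_0^\infty e^{-it\lambda}e^{-r^2\lambda}g(\lambda)\,d\lambda.
\]
This is the Poisson integral, at height $r^2$, of the $L^2(\R)$ function
$\phi(t)=\int_0^\infty e^{-it\lambda}g(\lambda)\,d\lambda$. By the
Hardy--Littlewood maximal theorem \cite[Chapter III, \S2]{Stein},
\begin{equation}\label{Poisson}
\Big\|\sup_{r>0}|\Phi(\cdot,r)|\Big\|_{L^2(\R)}\le C\|g\|_{L^2},\qquad
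\lim_{r\to0}\Phi(t,r)=\phi(t)\quad\text{for a.e. }t.
\end{equation}
Since $r^{-(n-2)/2}\in L^{2^*,\infty}(\R^n)$, the estimate \eqref{m1} follows
from \eqref{Poisson} and the next proposition.

\begin{proposition}\label{radial}
The remainder $R=e^{-itH}\psi-r^{-(n-2)/2}\Phi(t,r)$ satisfies
$\|R\|_{L^2_tL^{2^*}_x}\le C\|\psi\|$.
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may take $g\in C_0^\infty(\R_+)$. Put
$m(y)=J_0(e^y)-\exp(-e^{2y})$. Then $R=r^{-(n-2)/2}w(t,\log r)$, where
\[
w(t,y)=\int_0^\infty e^{-it\lambda}\,m\big(y+\tfrac12\log\lambda\big)
g(\lambda)\,d\lambda.
\]
By (B3), $|m(y)|\le Ce^{-|y|/2}$ and $|m'(y)|\le Ce^{y/2}$. So for $|h|\le1$,
\[
\int_\R|m(y+h)-m(y)|^2dy\le C\int_\R\min\{h^2e^y,e^{-y}\}\,dy=2C|h|.
\]
Integrating against $|h|^{-1-2s}dh$ over $|h|\le1$ shows that
$m\in\mathcal H^s(\R)$ for $0<s<1/2$, and in particular for $s=1/n$.

The Fourier transform of $w$ in $y$ is
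$\widehat m(\eta)\int_0^\infty e^{-it\lambda}\lambda^{i\eta/2}g(\lambda)\,d\lambda$.
By Plancherel's theorem its $L^2_t$ norm is
$\sqrt{2\pi}\,|\widehat m(\eta)|\,\|g\|_{L^2}$ for each $\eta$. Polar
coordinates and the Sobolev embedding $\mathcal H^{1/n}(\R)\subset L^{2^*}(\R)$
now give
\[
\|R\|_{L^2_tL^{2^*}_x}=\omega_n^{1/2^*}\|w\|_{L^2_tL^{2^*}_y}
\le C\|w\|_{L^2_t\mathcal H^{1/n}_y}
=C\sqrt{2\pi}\,\|m\|_{\mathcal H^{1/n}}\|g\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{The non-radial part}

We treat two propagators side by side, each with its own norm:
\begin{align*}
U_0(t)&=e^{it\Delta},&\|f\|_{X_0}&=\|f\|_{L^{2_*,2}},\\
U_1(t)&=e^{-itH}P^\perp,&\|f\|_{X_1}&=\|rf\|.
\end{align*}
For $\alpha=0,1$ the operators $U_\alpha(t)$ are contractions on $L^2$, with
$U_\alpha(t)^*=U_\alpha(-t)$ and $U_\alpha(t)U_\alpha(s)=U_\alpha(t+s)$. Set
\[
\Gamma_\alpha F(t)=\int_{-\infty}^tU_\alpha(t-s)F(s)\,ds,\qquad
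\Gamma_\alpha^*F(t)=\int_t^\infty U_\alpha(t-s)F(s)\,ds,
\]
so that $(\Gamma_\alpha F,G)=(F,\Gamma_\alpha^*G)$. The main step is the
following bound. For $\alpha=0$ it is the Keel--Tao estimate, and for
$\alpha=1$ it is the retarded weighted estimate.

\begin{proposition}\label{key}
For $\alpha=0,1$ and all test functions $F,G$,
\[
|(\Gamma_\alpha F,G)|\le C\|F\|_{L^2_tX_\alpha}\|G\|_{L^2_tX_\alpha}.
\]
\end{proposition}

Let $a>0$. When $\alpha=0$, we say that $f\in L^2$ has \emph{size $a$} if it
vanishes outside a set of measure at most $a^n$. When $\alpha=1$, we say so if
it vanishes outside the ball $\{r\le a\}$. The two cases then share the
following properties.

\begin{lemma}\label{size}
Let $\alpha\in\{0,1\}$.
\begin{itemize}
\item[\rm(1)] If $f$ has size $a$ and $g$ has size $b$, then
\[
|\langle U_\alpha(t)f,g\rangle|\le\min\{1,(ab/|t|)^{3/2}\}\,\|f\|\,\|g\|.
\]
\item[\rm(2)] Every $f\in C_0^\infty(\R^n)$ is an orthogonal sum
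$\sum_{j\in\mathbb Z}f_j$, where $f_j$ has size $2^j$ and
$\sum_j4^j\|f_j\|^2\le C\|f\|_{X_\alpha}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Taking adjoints, we may assume $t>0$. As $U_\alpha(t)$ is a contraction, it
is enough to obtain the factor $(ab/t)^\sigma$ for some $\sigma\ge3/2$. For
$\alpha=0$, \eqref{disp} and the Cauchy--Schwarz inequality give this with
$\sigma=n/2$.

For $\alpha=1$, let $f_Y,g_Y\in L^2(\R_+,r\,dr)$ be the components of $f,g$.
They are supported in $[0,a]$ and $[0,b]$. When $\nu\ge1$, the kernel in (B2)
is at most $r\rho/(4t^2)$ in modulus, by (B3). The Cauchy--Schwarz inequality,
used in the integrals and then in the sum, gives
\[
|\langle U_1(t)f,g\rangle|
\le\frac1{4t^2}\sum_Y\int_0^a\rho|f_Y|\,\rho\,d\rho\int_0^br|g_Y|\,r\,dr
\le\Big(\frac{ab}{4t}\Big)^2\|f\|\,\|g\|.
\]

(2) For $\alpha=1$, restrict $f$ to the annuli $\{2^{j-1}<r\le2^j\}$. For
$\alpha=0$, let $h_j=f^*(2^{nj})$ and restrict $f$ to the sets
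$\{h_j<|f|\le h_{j-1}\}$. Since $\{|f|>h_j\}$ has measure at most $2^{nj}$,
these sets partition $\{f\ne0\}$ up to a null set, and $f_j$ has size $2^j$.
As $f^*$ is decreasing,
\[
\sum_j4^j\|f_j\|^2\le\sum_j2^{(n+2)j}h_{j-1}^2
\le C\int_0^\infty s^{2/n}f^*(s)^2ds\le C\|f\|_{X_0}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We drop the index $\alpha$. First let $F,G:\R\to L^2$ be compactly supported
step functions whose values have sizes $a$ and $b$, respectively. We claim that
\begin{equation}\label{pair}
|(\Gamma F,G)|\le5ab\min\{a/b,b/a\}^{1/4}\,\|F\|_{L^2_{t,x}}\|G\|_{L^2_{t,x}}.
\end{equation}
Passing to $(F,\Gamma^*G)$ and reversing time exchanges the roles of $F$ and
$G$, so we may assume $a\le b$. Since
$\int_\R\min\{1,(a^2/|t|)^{3/2}\}\,dt=6a^2$, Lemma \ref{size} (1) and Young's
inequality give, for every interval $I$,
\begin{equation}\label{diag}
\Big\|\int_IU(-s)F(s)\,ds\Big\|^2
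=\int_I\!\int_I\langle U(t-s)F(s),F(t)\rangle\,ds\,dt
\le6a^2\int_I\|F(s)\|^2ds.
\end{equation}
Now split the integral
$(\Gamma F,G)=\iint_{s<t}\langle U(t-s)F(s),G(t)\rangle\,ds\,dt$ at $t-s=T$.
Taking $I=[t-T,t]$ in \eqref{diag} and integrating in $t$, we get
\[
\Big\|\int_{t-T}^tU(t-s)F(s)\,ds\Big\|_{L^2_{t,x}}
\le\sqrt6\,aT^{1/2}\|F\|_{L^2_{t,x}}.
\]
On the region $t-s>T$ we use Lemma \ref{size} (1) and Young's inequality again,
now with $\int_T^\infty(ab/t)^{3/2}dt=2(ab)^{3/2}T^{-1/2}$. Altogether
\[
|(\Gamma F,G)|\le\big(\sqrt6\,aT^{1/2}+2(ab)^{3/2}T^{-1/2}\big)
\|F\|_{L^2_{t,x}}\|G\|_{L^2_{t,x}},
\]
and the choice $T=a^{1/2}b^{3/2}$ proves \eqref{pair}.

For test functions, apply Lemma \ref{size} (2) to each of the finitely many
values of $F$ and $G$. The resulting series $F=\sum F_j$ and $G=\sum G_k$
converge in $L^1(\R;L^2)$. Hence \eqref{pair} gives
\[
|(\Gamma F,G)|\le5\sum_{j,k}2^{-|j-k|/4}
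\|2^jF_j\|_{L^2_{t,x}}\|2^kG_k\|_{L^2_{t,x}}
\le C\|F\|_{L^2_tX}\|G\|_{L^2_tX},
\]
by Young's inequality on $\mathbb Z$ and Lemma \ref{size} (2).
\end{proof}

\begin{proof}[Proof of \eqref{m2} and \eqref{m3}]
We first show that, for test functions $F,G$,
\begin{equation}\label{goal}
|(\Gamma_1F,G)|\le C\|F\|_{L^2_tX_0}\|G\|_{L^2_tX_0}.
\end{equation}
Being an average of rotations, $P$ preserves test functions and is bounded on
$X_0$ and $X_1$. Also $(\Gamma_1F,G)=(\Gamma_1P^\perp F,P^\perp G)$. So in
estimating this form we may assume $PF=PG=0$.

Since $\nu\ge1$ on the range of $P^\perp$, \eqref{form} gives
$\|r^{-1}u\|^2\le Q(u)$ there, and hence
$Q(u)\le\|\nabla u\|^2\le(1+\CH)Q(u)$. Thus the restrictions of $H$ and
$-\Delta$ to this range have the same form domain
$\mathcal K=P^\perp\mathcal H^1$. For $f,g\in\mathcal K$, the curves
$u(\tau)=U_1(\tau-s)f$ and $v(\tau)=U_0(\tau-t)g$ are therefore continuous in
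$\mathcal K$ and $C^1$ in its dual, and
\[
\frac{d}{d\tau}\langle u,v\rangle=i\CH\langle r^{-1}u,r^{-1}v\rangle.
\]
The right side is bounded in $\tau,s,t$ by \eqref{Hardy}. Take $f=F(s)$,
$g=G(t)$ and integrate over $s<\tau<t$. This gives the first of the Duhamel
identities
\begin{align}
(\Gamma_1F,G)&=(\Gamma_0F,G)+i\CH(r^{-1}\Gamma_1F,\,r^{-1}\Gamma_0^*G),
\label{D1}\\
(\Gamma_1F,G)&=(\Gamma_0F,G)+i\CH(r^{-1}\Gamma_0F,\,r^{-1}\Gamma_1^*G).
\label{D2}
\end{align}
The second follows by exchanging $U_0$ and $U_1$, which changes the sign of the
derivative.

As $r^{-1}\in L^{n,\infty}$, H\"older's inequality gives
$\|f\|_{X_0}\le C\|f\|_{X_1}$. The norm dual to that of $X_1$ is
$\|r^{-1}f\|$. So Proposition \ref{key} implies
\begin{equation}\label{weighted}
\begin{gathered}
\|r^{-1}\Gamma_0F\|_{L^2_{t,x}}\le C\|F\|_{L^2_tX_0},\qquad
\|r^{-1}\Gamma_0^*G\|_{L^2_{t,x}}\le C\|G\|_{L^2_tX_0},\\
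\|r^{-1}\Gamma_1^*G\|_{L^2_{t,x}}\le C\|G\|_{L^2_tX_1}.
\end{gathered}
\end{equation}
By Proposition \ref{key} and \eqref{weighted}, the right side of \eqref{D2} is
at most $C\|F\|_{L^2_tX_0}\|G\|_{L^2_tX_1}$ in modulus. By duality,
$\|r^{-1}\Gamma_1F\|_{L^2_{t,x}}\le C\|F\|_{L^2_tX_0}$. Inserting this and
\eqref{weighted} into \eqref{D1} proves \eqref{goal}.

For a test function $G$ we now have
\[
|(U_1(\cdot)\psi,G)|^2\le\|\psi\|^2\Big\|\int_\R U_1(-t)G(t)\,dt\Big\|^2
=2\|\psi\|^2\operatorname{Re}(\Gamma_1G,G)\le C\|\psi\|^2\|G\|_{L^2_tX_0}^2,
\]
which is \eqref{m2} by duality. Next,
\[
\int_0^tU_1(t-s)F(s)\,ds
=\Gamma_1(\mathbf 1_{(0,\infty)}F)(t)-\Gamma_1^*(\mathbf 1_{(-\infty,0)}F)(t),
\]
so \eqref{goal} and duality give \eqref{m3} for test functions. On a bounded
time interval, any $F\in L^2_tX_0\cap L^1_{\rm loc}(\R;L^2)$ is a limit of test
functions in both $L^2_tX_0$ and $L^1_tL^2_x$. Hence \eqref{m3} holds for such
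$F$ on every interval $[-T,T]$, with the same constant, and so on $\R$.
\end{proof}

The last assertion of Theorem \ref{main} follows from \eqref{m1}, \eqref{m2}
and the inclusion $L^{2^*,2}\subset L^{2^*,\infty}$.

\section{Proof of Theorem \ref{sharp}}\label{s4}

\subsection{The homogeneous case}

The spaces $L^{2^*,q}$ increase with $q$, so we may assume $2^*\le q<\infty$.
If $\psi\ne0$, then $\phi\ne0$. By \eqref{Poisson} and Proposition
\ref{radial}, there is a set of times $t$ of positive measure for which
$\lim_{r\to0}\Phi(t,r)\ne0$ and $R(t)\in L^{2^*}\subset L^{2^*,q}$. For such
$t$, the function $|e^{-itH}\psi-R(t)|$ is bounded below near the origin by a
positive multiple of $r^{-(n-2)/2}$. Its decreasing rearrangement is then at
least $cs^{-1/2^*}$ for small $s$, with $c>0$, so it is not in $L^{2^*,q}$.
Hence $e^{-itH}\psi\notin L^{2^*,q}$ for these $t$.\qed

\subsection{The inhomogeneous case}

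We use the example of \cite[Section 4]{Tao}, with a Gaussian in place of the
point mass. Take $g(\lambda)=e^{-\lambda}$ in \eqref{rep}. By
\cite[11.4.29]{AbSt}, $\psi=r^{-(n-2)/2}e^{-r^2/4}$, which belongs to
$L^1\cap L^2\subset L^{2_*,1}$. By (B1),
$\langle e^{-itH}\psi,\psi\rangle=2\omega_n/(2+it)$. For
$F=\mathbf 1_{[0,T]}(t)\psi$ and large $T$, it follows that
\[
\Big|\operatorname{Im}\Big(\int_0^te^{-i(t-s)H}F(s)\,ds,\,F\Big)\Big|
=2\omega_n\int_0^T\frac{(T-\tau)\tau}{4+\tau^2}\,d\tau\ge cT\log T
\]
with $c>0$. If the map in Theorem \ref{sharp} were bounded, H\"older's
inequality would bound the left side by $C\|F\|_{L^2_tL^{2_*,1}_x}^2=C'T$.
This is a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{AbSt} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical
Functions}, National Bureau of Standards, 1964.

\bibitem{BoMi} J.-M. Bouclet and H. Mizutani, Uniform resolvent and Strichartz
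estimates for Schr\"odinger equations with critical singularities,
\emph{Trans. Amer. Math. Soc.} 370 (2018), 7293--7333.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, Homogeneous
Schr\"odinger operators on half-line, \emph{Ann. Henri Poincar\'e} 12 (2011),
547--590.

\bibitem{BPST1} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh,
Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential, \emph{J. Funct. Anal.} 203 (2003), 519--549.

\bibitem{BPST2} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh,
Strichartz estimates for the wave and Schr\"odinger equations with potentials of
critical decay, \emph{Indiana Univ. Math. J.} 53 (2004), 1665--1680.

\bibitem{CoMa} M. Cowling and G. Mauceri, On maximal functions,
\emph{Rend. Sem. Mat. Fis. Milano} 49 (1979), 79--87.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 2nd ed.,
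Springer, 2008.

\bibitem{Had} S. Hadama, An alternative proof of the Keel--Tao endpoint
Strichartz estimates, preprint (2026), arXiv:2610.40434.

\bibitem{HaTo} S. Hadama and S. Toyoshima, Endpoint orthonormal Strichartz
estimates, preprint (2026), arXiv:2608.21823.

\bibitem{Kat} T. Kato, Wave operators and similarity for some non-selfadjoint
operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{KeTa} M. Keel and T. Tao, Endpoint Strichartz estimates,
\emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{KoTr} H. Kova\v r\'\i k and F. Truc, Schr\"odinger operators on a
half-line with inverse square potentials, \emph{Math. Model. Nat. Phenom.} 9
(2014), 170--176; arXiv:1403.3624.

\bibitem{MSZ} C. Miao, X. Su and J. Zheng, The $W^{s,p}$-boundedness of
stationary wave operators for the Schr\"odinger operator with inverse-square
potential, arXiv:2110.01969.

\bibitem{Miz} H. Mizutani, Remarks on endpoint Strichartz estimates for
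Schr\"odinger equations with the critical inverse-square potential,
\emph{J. Differential Equations} 263 (2017), 3832--3853; arXiv:1607.02848.

\bibitem{RoSc} I. Rodnianski and W. Schlag, Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials,
\emph{Invent. Math.} 155 (2004), 451--513.

\bibitem{Stef} A. Stefanov, Strichartz estimates for the Schr\"odinger equation
with radial data, \emph{Proc. Amer. Math. Soc.} 129 (2001), 1395--1401.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Suz} T. Suzuki, Solvability of nonlinear Schr\"odinger equations with
some critical singular potential via generalized Hardy--Rellich inequalities,
\emph{Funkcial. Ekvac.} 59 (2016), 1--34.

\bibitem{Tao} T. Tao, Spherically averaged endpoint Strichartz estimates for the
two-dimensional Schr\"odinger equation, \emph{Comm. Partial Differential
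Equations} 25 (2000), 1471--1485.

\bibitem{Vil} M. C. Vilela, Regularity of solutions to the free Schr\"odinger
equation with radial initial data, \emph{Illinois J. Math.} 45 (2001), 361--370.

\end{thebibliography}
\end{document}
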